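\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bc}{\mathfrak{b}}
\newcommand{\one}{\mathbf{I}}
\newcommand{\Exp}[1]{\mathrm{e}^{#1}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sC}{\mathsf{C}}
\DeclareMathOperator{\tr}{tr}

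\title{Quenched large deviations and rounding of dynamical phase transitions for spatially extended quantum measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a quenched large deviation principle, in the thermodynamic limit, for the outcomes of local measurements repeated on a quantum lattice system of any dimension. The instruments are sampled from an arbitrary ergodic field and the system is subject to arbitrarily weak noise, which may be unitary. Monitored Haar-random circuits are included at every measurement rate. For chains, we show that disorder coupled to the observable excludes first-order dynamical phase transitions, and we show that this fails in higher dimensions. We also prove the quenched fluctuation theorem for the information-theoretic entropy production of general instruments, outside the two-time measurement framework.\\

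\noindent\emph{Keywords}\quad large deviation principle, quantum instruments, monitored circuits, quenched disorder, dynamical phase transitions, entropy production\\

\noindent\emph{MSC2020}\quad 60F10, 81P15, 82C10, 82C26, 82C44
\end{abstract}

\section{Introduction}

The fluctuations of the record left by repeated quantum measurements are the subject of a well-developed thermodynamic formalism; see e.g.~\cite{GL10,BJPP18,CJPS19,BCJP21}. Its basic objects are the probabilities and the Birkhoff sums
\[
 p(a_1,\dotsc,a_n)=\tr[(\psi_{n,a_n}\circ\dotsb\circ\psi_{1,a_1})(\rho)],
 \qquad \Sigma_n=\sum_{t=1}^n f_t(a_t),
\]
where $\rho$ is a density matrix and the $\psi_{t,a}$ are completely positive maps. Instruments drawn from a Bernoulli or Markov process were treated in~\cite{BB20,BJP22}. For a general ergodic process, Raqu\'epas and Schenker~\cite{RS24} proved a quenched large deviation principle for $\Sigma_n$. Using the Perron--Frobenius theory of~\cite{MS22,PS23}, they showed that the growth rate $\lambda(\alpha)$ of the mean of $\Exp{-\alpha\Sigma_n}$ is differentiable. In physical terms, there is no first-order dynamical phase transition. They deduced a fluctuation theorem in the two-time measurement framework, where entropy production reduces to a Birkhoff sum. Ergodic and central limit theorems for related models can be found in~\cite{ES24,Pa26,HP26}.

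These theorems concern a system of fixed dimension. Much of the physical interest in $\lambda$ comes instead from many-body systems, where it can become singular in the thermodynamic limit~\cite{AOGL12}, and the most studied random measurement processes are spatially extended circuits~\cite{FKNV23}. The dimension is then exponential in the volume and Perron--Frobenius estimates are not uniform. The theory of disordered Gibbs fields~\cite{Co89,Se95} and of asymptotically decoupled measures~\cite{Pf02} does not apply either. Because of destructive interference, the probability of a record can be arbitrarily small compared to the product of the probabilities of its pieces.

The goal of this paper is to answer three questions about such systems, assuming the presence of an arbitrarily weak local noise. First, the quenched large deviation principle does hold in the thermodynamic limit. Its rate function depends neither on the initial state, nor on the boundary condition, nor on the relative speed at which size and time diverge (Theorem~\ref{thm:ldp}). Second, for chains, differentiability of $\lambda$ survives the limit wherever the disorder couples to the observable (Theorem~\ref{thm:rounding}). For instance, if the detectors have random efficiencies, the only possible first-order transition is at $\alpha=0$, and it occurs exactly when the system remembers its initial state. The restriction to chains is necessary. Third, the quenched fluctuation theorem holds for general instruments, whose entropy production is not a Birkhoff sum (Theorem~\ref{thm:EP}). To our knowledge, this last result is new even for a single site.

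\paragraph*{Organization of the paper}
Section~\ref{sec:setup} describes the model and states the first two results, which are proved in Section~\ref{sec:proof}. Section~\ref{sec:EP} concerns entropy production, with proofs in Section~\ref{sec:EP-proofs}. Appendix~\ref{app} contains two abstract lemmas on random fields.

\section{Setup and main results}\label{sec:setup}

Fix a spatial dimension $D\geq0$ and let $d=D+1$. Points of space-time are written $x=(z,t)\in\zz^D\times\zz=\zz^d$. Each site $z$ carries $m$ \emph{registers} $\cc^q$, $q\geq 2$, and we set $\cH=(\cc^q)^{\otimes m}$. The $j$-th register has a velocity $v_j\in\zz^D$. The \emph{wire} $e=(x,j)$ is the directed edge from $x-(v_j,1)$ to $x$. A \emph{channel} is a completely positive, trace-preserving map. An \emph{instrument} is a family of completely positive maps, indexed by a finite set $\cA$, whose sum is a channel.

Let $(\theta^x)_{x\in\zz^d}$ be an ergodic, measure-preserving action on a probability space $(\Omega,\pp)$. The symbol $\ee$ always denotes the average over $\omega\in\Omega$. For each point $x$ we are given a random instrument $(\psi_{x,a})_{a\in\cA}$ on $\cH$ and a random observable $f_x:\cA\to\rr^k$. For each wire $e$ we are given a random unital channel $\nu_e$ on $\cc^q$, called the \emph{noise}. These objects are \emph{covariant}: $\psi_{x,a}=\psi_{0,a}\circ\theta^x$, and likewise for $f$ and $\nu$. The time step $t$ has three stages:
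\begin{enumerate}
\item the noise $\nu_{((z,t),j)}$ acts on the $j$-th register at each site $z$;
\item each site $z$ is measured with the instrument $\psi_{(z,t)}$, giving an outcome $a_{(z,t)}$;
\item the content of the $j$-th register at $z$ moves to the $j$-th register at $z+v_j$.
\end{enumerate}
For $D=0$, this is a measurement process of the kind considered in~\cite{RS24}.

A \emph{box} $\Lambda\subset\zz^d$ is a product of intervals. If their lengths are $L_1,\dotsc,L_d$, we set $|\partial\Lambda|:=\sum_i|\Lambda|/L_i$. The number of wires that enter or leave $\Lambda$ is at most a constant times $|\partial\Lambda|$. An \emph{exhausting sequence} is a strictly increasing sequence of boxes $\Lambda_N=\prod_i[0,L_{i,N})$ with $\min_iL_{i,N}\to\infty$. The aspect ratios are unrestricted.

To run the process in $\Lambda$ we need a \emph{boundary condition} $\bc$. It consists of a finite-dimensional auxiliary system, a joint initial state for that system and the registers, and one channel per time step. This channel takes the auxiliary system and the registers that leave $\Lambda$, and returns the auxiliary system and the registers that enter. Periodic and reflecting walls are examples. So is the process in a larger box, with the outcomes outside $\Lambda$ ignored. We write $p_{\Lambda,\bc}$ for the law of the record $a\in\cA^\Lambda$ at fixed $\omega$. We write $p_\Lambda$ for the \emph{free} boundary condition, in which leaving registers are discarded, and initial and entering registers are maximally mixed. We study
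\[
 \Sigma_\Lambda(a):=\sum_{x\in\Lambda}f_x(a_x),\qquad
 M_{\Lambda,\bc}(\alpha):=\sum_{a\in\cA^\Lambda}\Exp{-\alpha\cdot\Sigma_\Lambda(a)}p_{\Lambda,\bc}(a).
\]

Fix a shift-invariant $\sigma$-algebra $\cG$ for which the instruments and observables are measurable. For a set $S$ of wires, let $\cF_S$ be generated by $\cG$ and the $\nu_e$ with $e\notin S$. Boundary conditions may be random, provided that they are $\cF_S$-measurable with $S$ the set of wires entering $\Lambda$ from outside. The \emph{Choi state} of $\nu$ is $\sC(\nu):=q^{-1}\sum_{i,j}|i\rangle\langle j|\otimes\nu(|i\rangle\langle j|)$. Our assumptions are the following.
\begin{description}
\item[(A1)] There are $\kappa>0$ and $K<\infty$ such that, for every wire $e$ and every density matrix $\varrho$ on $\cc^q\otimes\cc^q$,
\[
 \ee\big[\,(\tr[\varrho\,\sC(\nu_e)])^{-\kappa}\,\big|\,\cF_{\{e\}}\big]\leq K\quad\text{almost surely.}
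\]
\item[(A2)] The random variable $F_0$ is integrable, where $F_x:=\max_a|f_x(a)|$.
\end{description}
No irreducibility, positivity or mixing assumption is made on the instruments.

\begin{example}\label{ex:noise}
Assumption (A1) holds in the following situations.
\begin{enumerate}
\item[i.] \emph{Weak unitary noise.} Let $\nu_e=V_e\,\cdot\,V_e^*$, where the law of $V_e$ given $\cF_{\{e\}}$ has a uniformly bounded density with respect to Haar measure. Its support may be an arbitrarily small neighborhood of $\one$. Keeping only the top eigenvector of $\varrho$, it suffices to bound the Haar average of $|\tr BV|^{-1/2}$ uniformly over $\tr B^*B=1$. We may take $B$ diagonal with $B_{11}\geq q^{-1/2}$. Multiplying the first row of $V$ by a uniform phase turns $\tr BV$ into $r\Exp{\mathrm i\phi}+c$ with $r=|B_{11}V_{11}|$. Since $|r\Exp{\mathrm i\phi}+c|\geq r|\sin(\phi-\arg c)|$ and $|V_{11}|^{-1/2}$ is integrable, (A1) holds with $\kappa=1/4$.
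\item[ii.] \emph{Monitored Haar-random circuits.} Take $D=1$ and velocities $\pm1$. The points with $z+t$ even form the brickwork circuit, and the other points form a second copy, which can be left unobserved by making the parity part of $\omega$. Let $\psi_x$ be an independent Haar-distributed gate followed by any measurement, e.g.\ a projective one performed with some probability. Inserting independent Haar-distributed $V_e$ does not change the law of the circuit, so~i applies.
\item[iii.] \emph{Weak depolarizing noise.} Let $\cD(X):=q^{-1}\tr[X]\one$ and $\nu_e=(1-\epsilon)\operatorname{id}+\epsilon\cD$, with $\epsilon>0$. Then $\sC(\nu_e)\geq\epsilon q^{-2}\one$. The disorder can now be static or absent.
\end{enumerate}
\end{example}

\begin{theorem}\label{thm:ldp}
Suppose that \textnormal{(A1)} and \textnormal{(A2)} hold. There are a convex Lipschitz function $\lambda:\rr^k\to\rr$ and a constant $C$ such that
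\begin{equation}\label{eq:finite-size}
 \big|\ee\log M_{\Lambda,\bc}(\alpha)-|\Lambda|\lambda(\alpha)\big|\leq C|\partial\Lambda|
\end{equation}
for all $\Lambda$, $\bc$ and $\alpha$. Let $I(s):=\sup_\alpha(-\alpha\cdot s-\lambda(\alpha))$. Given an exhausting sequence $(\Lambda_N)$ and boundary conditions $(\bc_N)$, for $\pp$-almost all $\omega$ we have
\begin{align*}
 -\inf_{\operatorname{int}E}I
 &\leq\liminf_{N\to\infty}\frac1{|\Lambda_N|}\log p_{\Lambda_N,\bc_N}\Big\{\frac{\Sigma_{\Lambda_N}}{|\Lambda_N|}\in E\Big\}\\
 &\leq\limsup_{N\to\infty}\frac1{|\Lambda_N|}\log p_{\Lambda_N,\bc_N}\Big\{\frac{\Sigma_{\Lambda_N}}{|\Lambda_N|}\in E\Big\}
 \leq-\inf_{\operatorname{cl}E}I
\end{align*}
for every Borel set $E\subseteq\rr^k$.
\end{theorem}

\begin{remark}
On a torus of side $L$, the process is a measurement process in dimension $q^{mL^D}$. Let $\lambda_L(\alpha)$ be the (mean) top Lyapunov exponent studied in~\cite{RS24}. The norm of a positive map and the trace of its value at the maximally mixed state agree up to a factor of the dimension. Hence~\eqref{eq:finite-size} gives $|L^{-D}\lambda_L(\alpha)-\lambda(\alpha)|\leq CD/L$, uniformly in $\alpha$.
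\end{remark}

We now take $k=1$ and ask whether $\lambda$ is differentiable. A kink of $\lambda$, or equivalently an affine piece of $I$, is called a \emph{first-order dynamical phase transition}. Let $\varphi_x^{(\alpha)}:=\sum_a\Exp{-\alpha f_x(a)}\psi_{x,a}$. The next condition says that an infinitesimal change of $\alpha$ can be imitated by a change of the local disorder.
\begin{description}
\item[Coupling Assumption at $\alpha_0$] We have
\begin{equation}\label{eq:coupling}
 \varphi_x^{(\alpha)}(X)=\sum_{i,j=1}^r\Xi_{ij}(\alpha,\eta_x)\,A_{x,i}XA_{x,j}^*,
\end{equation}
where $A$ and $\eta$ are covariant and $\cG$-measurable, $\sum_iA_{x,i}^*A_{x,i}=\one$, and:
\begin{itemize}
\item the $\eta_x$ are i.i.d., have an absolutely continuous law on a manifold, and are jointly independent of $(A,\nu)$;
\item $\Xi$ is a deterministic $C^1$ function with values in positive definite matrices, and both $\|\log\Xi(\alpha_0,\eta_0)\|$ and $\sup_{|\alpha-\alpha_0|\leq1}\|(\Xi^{-1/2}(\partial_\alpha\Xi)\Xi^{-1/2})(\alpha,\eta_0)\|$ are integrable;
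\item almost surely, $\partial_\alpha\Xi(\alpha_0,\eta_0)$ lies in the range of the differential $\partial_\eta\Xi(\alpha_0,\eta_0)$.
\end{itemize}
\end{description}

\begin{example}\label{ex:detectors}
Start from any ergodic field of instruments, with outcomes $b$, and from a fixed real function $g(b)$. Let the $A_{x,i}$ be Kraus operators for these instruments. Either of the following imperfections, sampled independently at each point and however weak, yields the Coupling Assumption at every $\alpha_0\neq0$, with $\Xi$ diagonal.
\begin{enumerate}
\item[i.] \emph{Random efficiency.} The value $g(b)$ is registered with probability $\eta_x(b)\in(0,1)$, and $0$ is registered otherwise. The vector $\eta_x$ has a density. The entries of $\Xi$ are $1+\eta(b)(\Exp{-\alpha g(b)}-1)$.
\item[ii.] \emph{Random calibration.} The registered value is $\eta_xg(b)$, where $\eta_x\in\rr$ is integrable and has a density. The entries are $\Exp{-\alpha\eta g(b)}$, so $\alpha\partial_\alpha\Xi=\eta\partial_\eta\Xi$.
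\end{enumerate}
An example with perfect detectors is given in Theorem~\ref{thm:two-time}.
\end{example}

\begin{theorem}\label{thm:rounding}
Let $D\leq1$. If \textnormal{(A1)}, \textnormal{(A2)} and the Coupling Assumption at $\alpha_0$ hold, then $\lambda$ is differentiable at $\alpha_0$.
\end{theorem}

The point $\alpha=0$ is special because $M_{\Lambda,\bc}(0)=1$ does not feel the disorder. A kink there has a direct meaning. Let $\langle\Sigma_\Lambda\rangle_\rho$ be the mean of $\Sigma_\Lambda$ at fixed $\omega$, for the initial state $\rho$ and free lateral boundaries.

\begin{proposition}\label{prop:origin}
Suppose that \textnormal{(A1)} and \textnormal{(A2)} hold, with $D$ arbitrary, and let $B_n=[0,n^2)^D\times[0,n)$. The limits
\[
 s_-:=\lim_{n\to\infty}\frac{\ee\inf_\rho\langle\Sigma_{B_n}\rangle_\rho}{|B_n|},\qquad
 s_+:=\lim_{n\to\infty}\frac{\ee\sup_\rho\langle\Sigma_{B_n}\rangle_\rho}{|B_n|}
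\]
exist, and $s_\pm=-\lambda'(0^\mp)$. In particular, the zero set of $I$ is $[s_-,s_+]$.
\end{proposition}

Thus, for a chain with detectors as in Example~\ref{ex:detectors}, the rate function has no affine piece other than $[s_-,s_+]$. We do not claim that $s_-=s_+$ in general, since noisy one-dimensional cellular automata can remember their initial state~\cite{Ga01}.

The proofs have three main steps.
\begin{description}
\item[Step 1.] We \emph{cut} a wire by replacing its noise with $\cD$. A fractional moment bound, in the spirit of~\cite{AM93}, shows that this changes the logarithm of any probability by a random amount with exponential tails. This is Lemma~\ref{lem:cut}.
\item[Step 2.] The bound is not uniform over records, so cumulant-generating functions involving $\log p_\Lambda$ are only superadditive up to a random error. Maximizing over all partitions into boxes, with a penalty, restores exact superadditivity. Comparison with independent blocks then gives the lower bound without any differentiability. This is Proposition~\ref{prop:abstract}.
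\item[Step 3.] Averaging over the noise turns Step~1 into a deterministic bound on boundary effects. This is the input needed for the Imry--Ma argument~\cite{IM75}, for which we follow the strategy of~\cite{AW90,AGL12}.
\end{description}

\begin{remark}
Some assumption such as (A1) is needed. With velocities $0$, a fixed projective measurement and no noise, the record just repeats the initial configuration. On the other hand, (A1) excludes purely discrete unitary disorder, as in Clifford circuits, and for $D=0$ Theorem~\ref{thm:ldp} does not contain the theorem of~\cite{RS24}. Obtaining large deviations from superadditivity goes back to Ruelle and Lanford; see~\cite{Pf02,CJPS19}, and~\cite{Se19} for matrix products.
\end{remark}

\begin{example}\label{ex:Ising}
Theorem~\ref{thm:rounding} fails without the Coupling Assumption, and it fails for every $D\geq2$. Take $q=2$ and as velocities $0$ and the $D$ unit vectors. The wires then form a copy of the nearest-neighbor graph $\zz^d$. Let the noise be depolarizing, flipping a bit with probability $\epsilon\in(0,\frac12)$. Fix $\alpha_0>0$, and call a random sign \emph{biased} if it equals $\pm1$ with probability proportional to $\Exp{\pm\alpha_0}$. The instrument at $x$ reads the incoming bits, draws a biased sign $u_x$ and writes it on all outgoing registers. The registered value is $\eta_xu_x$, plus one independent biased sign for each of the $N_x$ incoming bits that differ from $u_x$. The $\eta_x$ are i.i.d.\ Gaussian variables with mean $1$ and standard deviation $\tau$.

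With $w(\alpha)=\cosh(\alpha-\alpha_0)/\cosh\alpha_0$, the matrix $\Xi$ is diagonal with entries $\Exp{-\alpha\eta u}w(\alpha)^N$. Since $w'(\alpha_0)=0$, the Coupling Assumption holds at $\alpha_0$ if $\tau>0$. Summing over the noise shows that $\lambda(\alpha)$ is, up to a smooth function of $w(\alpha)$, the quenched pressure of the Ising model on $\zz^d$ with fields $\alpha_0-\alpha\eta_x$ and coupling
\[
 \frac12\log\frac{1-\epsilon+\epsilon w(\alpha)}{\epsilon+(1-\epsilon)w(\alpha)}.
\]
At $\alpha=\alpha_0$ the fields are centered, and the coupling is large if $\epsilon$ is small and $\alpha_0$ is large. The mean magnetization of the plus state is then at least $\frac12$ in two cases: if $D\geq1$ and $\tau=0$, by the Peierls argument; and if $D\geq2$ and $\tau$ is small, by~\cite{BK88,DZ24}. In these cases, adding a uniform field $h$ raises the pressure by at least $|h|/2$, by Jensen's inequality. Therefore
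\[
 \lambda(\alpha_0+h)-\lambda(\alpha_0)\geq(\tfrac12-\tau)|h|-O(h^2),
\]
and $\lambda$ has a kink at $\alpha_0$.
\end{example}

\section{Application to entropy production}\label{sec:EP}

Following~\cite{BJPP18,RS24}, entropy production compares the probability of a record with that of the reversed record in the reversed environment. For classical space-time Gibbs measures, this point of view is due to Maes~\cite{Ma99}. Fix an involution $a\mapsto\hat a$ of $\cA$, and suppose that there is an involution $j\mapsto\hat\jmath$ with $v_{\hat\jmath}=-v_j$. Let $\sR(z,t)=(z,-t)$. If $e$ is the wire of type $j$ from $x'$ to $x$, let $\sR e$ be the wire of type $\hat\jmath$ from $\sR x$ to $\sR x'$.
\begin{description}
\item[TRI Assumption] There is a measure-preserving involution $\sT$ of $\Omega$ such that $\sT\theta^x=\theta^{\sR x}\sT$ and $\sT^{-1}\cG=\cG$, and such that each $\nu_{\sR e}\circ\sT$ is measurable with respect to $\cG$ and $\nu_e$.
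\end{description}
This concerns only the law of the disorder. No relation between the instruments and their adjoints is required. For example, take i.i.d.\ instruments and, independently, i.i.d.\ unitary noise whose law is invariant under transposition. One can let $\sT$ move the instrument from $x$ to $\sR x$ and the transpose of $V_e$ to $\sR e$.

For $a\in\cA^\Lambda$, let $\hat a\in\cA^{\sR\Lambda}$ have the letter $\widehat{a_x}$ at $\sR x$. We define
\[
 \hat p_\Lambda(a):=p_{\sR\Lambda}(\hat a)\circ\sT,\qquad
 \sigma_\Lambda(a):=\log\frac{p_\Lambda(a)}{\hat p_\Lambda(a)} .
\]
For $D=0$ this is the information-theoretic entropy production of~\cite{RS24}. We need one assumption on a single measurement.
\begin{description}
\item[(A3)] Almost surely, $p_{\{0\}}$ and $\hat p_{\{0\}}$ have the same support, and the maximum of $|\sigma_{\{0\}}|$ over this support is integrable.
\end{description}

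\begin{theorem}\label{thm:EP}
Suppose that \textnormal{(A1)}, \textnormal{(A3)} and the TRI Assumption hold. There is a convex Lipschitz function $\mathsf e:\rr\to\rr$ with $\mathsf e(\alpha)=\mathsf e(1-\alpha)$ such that, along any given exhausting sequence, the following hold almost surely.
\begin{enumerate}
\item[i.] For all $\alpha\in\rr$, $|\Lambda_N|^{-1}\log\sum_a\Exp{-\alpha\sigma_{\Lambda_N}(a)}p_{\Lambda_N}(a)\to\mathsf e(\alpha)$.
\item[ii.] Under $p_{\Lambda_N}$, the variables $\sigma_{\Lambda_N}/|\Lambda_N|$ satisfy the large deviation principle with speed $|\Lambda_N|$ and good rate function $J(s)=\sup_\alpha(-\alpha s-\mathsf e(\alpha))$. The Gallavotti--Cohen symmetry $J(-s)=J(s)+s$ holds for all $s\in\rr$.
\item[iii.] We have $|\Lambda_N|^{-1}\log\sum_a\min\{p_{\Lambda_N}(a),\hat p_{\Lambda_N}(a)\}\to\mathsf e(\frac12)$.
\end{enumerate}
\end{theorem}

Part~iii gives the exact exponent of the smallest probability of error in guessing the direction of time from the record.

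\begin{remark}
The initial and entering registers may be prepared in any joint state whose smallest eigenvalue is $\Exp{-o(|\Lambda|)}$, e.g.\ by thermal reservoirs at different temperatures. This changes $p_\Lambda$ and $\hat p_\Lambda$ by factors $\Exp{o(|\Lambda|)}$, uniformly in $a$. Finiteness of $\mathsf e$ is an effect of the noise: without it, $\mathsf e$ can be infinite outside $[0,1]$ already for $D=0$; see~\cite{BCJP21}.
\end{remark}

We end with the two-time measurement framework of~\cite[\S3]{RS24}. At each point $x$, a probe in the state $\sum_{\epsilon=1}^M\xi_\epsilon|\epsilon\rangle\langle\epsilon|$, with fixed distinct $\xi_\epsilon>0$, is measured before and after interacting with the site through a unitary $U_x$ on $\cH\otimes\cc^M$. In terms of the blocks $U_x^{\epsilon'\epsilon}=\langle\epsilon'|U_x|\epsilon\rangle$,
\[
 \psi_{x,(\epsilon,\epsilon')}(X)=\xi_\epsilon\,U_x^{\epsilon'\epsilon}X(U_x^{\epsilon'\epsilon})^*,
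 \qquad f_x(\epsilon,\epsilon')=\log(\xi_\epsilon/\xi_{\epsilon'}),
\]
and $\Sigma_\Lambda$ is the Clausius entropy change of the probes. Here the randomness of the interaction is enough to round first-order transitions.

\begin{theorem}\label{thm:two-time}
Let $D\leq1$ and $M\geq2(\dim\cH)^4$. Suppose that the $U_x$ are i.i.d.\ with a bounded density with respect to Haar measure, that they generate $\cG$ and are independent of the noise, and that \textnormal{(A1)} holds. Then the function $\lambda$ associated with the Clausius entropy change is differentiable on $\rr\setminus\{0,1\}$.
\end{theorem}

\section{Proofs for Section~\ref{sec:setup}}\label{sec:proof}

\subsection{Notation and a preliminary lemma}

Constants $C$ may change from line to line, but never depend on boxes or records. Along an exhausting sequence $|\Lambda_N|\geq N$, so $\Exp{-\epsilon|\Lambda_N|+o(|\Lambda_N|)}$ is summable for each $\epsilon>0$. This is how we apply the Borel--Cantelli lemma. We also use the multiparameter ergodic theorem along nondecreasing sequences of boxes~\cite[\S6.2]{Kr85}, and the fact that convex functions converging on a dense set to a finite convex function converge locally uniformly.

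\begin{lemma}\label{lem:cut}
Suppose that \textnormal{(A1)} holds. Let $S$ be a finite set of wires. Consider an $\cF_S$-measurable multilinear form whose arguments are linear maps on $q\times q$ matrices, one for each $e\in S$, and which is nonnegative when they are all completely positive. Let $Z$ be its value at $(\nu_e)_{e\in S}$ and $Z^S$ its value at $(\cD)_{e\in S}$. Then $Z\leq q^{2|S|}Z^S$ and, on the event $\{Z^S>0\}$,
\[
 \ee\big[\Exp{\kappa|\log(Z/Z^S)|}\,\big|\,\cF_S\big]\leq(K+q^{2\kappa})^{|S|}.
\]
In particular, $\ee|\log(Z/Z^S)|\leq C|S|$ if $Z^S>0$ almost surely.
\end{lemma}

\begin{proof}
First, (A1) extends to $\cF_{\{e\}}$-measurable $\varrho$. Indeed, for a regular conditional law of $\nu_e$, the bound holds almost surely on a countable dense set of $\varrho$, and then for all $\varrho$ by Fatou's lemma.

Write $S=\{e_1,\dotsc,e_n\}$, and let $Z_i$ be the value with noise on $e_1,\dotsc,e_i$ and $\cD$ on the other wires. As a function of the $i$-th argument, the form is linear and nonnegative on maps with positive Choi matrix. Since $\sC(\cD)=q^{-2}\one$, there is an $\cF_{\{e_i\}}$-measurable matrix $R_i\geq0$ such that
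\[
 Z_i=\tr[R_i\,\sC(\nu_{e_i})],\qquad Z_{i-1}=q^{-2}\tr R_i .
\]
Hence $Z_i\leq q^2Z_{i-1}$. On $\{Z_{i-1}>0\}$, (A1) with $\varrho=R_i/\tr R_i$ gives $Z_i>0$ almost surely and
\[
 \ee\big[\Exp{\kappa|\log(Z_i/Z_{i-1})|}\,\big|\,\cF_{\{e_i\}}\big]\leq K+q^{2\kappa}.
\]
The variables $Z_0,\dotsc,Z_{i-1}$ are $\cF_{\{e_i\}}$-measurable, and $\cF_S\subseteq\cF_{\{e_i\}}$. We can therefore apply this bound successively for $i=n,\dotsc,1$. The last claim is Jensen's inequality.
\end{proof}

Probabilities of records, and their linear combinations with nonnegative $\cG$-measurable coefficients, are forms of this type. Cutting a wire discards a register and supplies a maximally mixed one. By trace preservation, we have two rules.
\begin{enumerate}
\item[(a)] Cutting the wires that enter $\Lambda$ from outside turns $p_{\Lambda,\bc}$ into $p_\Lambda$.
\item[(b)] Let $\pi$ be a partition of $\Lambda$ into boxes and $S_\pi$ the set of wires joining different boxes of $\pi$. Cutting $S_\pi$ turns $p_\Lambda(a)$ into $\prod_{B\in\pi}p_B(a)$.
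\end{enumerate}
Here and below, restrictions of $a$ to sub-boxes are implicit. We write $\cF_\pi:=\cF_{S_\pi}$ and $|\partial\pi|:=\sum_{B\in\pi}|\partial B|$, so that $|S_\pi|\leq C|\partial\pi|$. Since the noise is unital, $p_B$ involves only the wires with both ends in $B$, and is $\cF_\pi$-measurable for $B\in\pi$.

Let $\mu_\Lambda:=\bigotimes_{x\in\Lambda}p_{\{x\}}$, a $\cG$-measurable product measure. Lemma~\ref{lem:cut} for the partition into points shows that $p_\Lambda$ and $\mu_\Lambda$ almost surely have the same support. On that support we define
\[
 W_\Lambda:=\log(p_\Lambda/\mu_\Lambda).
\]

\subsection{Large deviations of almost additive families}

Consider a covariant family of random functions $Y_\Lambda$, indexed by boxes, from the support of $\mu_\Lambda$ to a Euclidean space. We call it \emph{almost additive} if $\max|Y_{\{0\}}|$ is integrable and there are $\kappa_1>0$ and $K_1\geq1$ with the following property. For every partition $\pi$ of a box $\Lambda$ into boxes, the $Y_B$ with $B\in\pi$ are $\cF_\pi$-measurable and, for each $a$,
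\begin{equation}\label{eq:aa}
 \ee\big[\Exp{\kappa_1|\Delta_\pi(a)|}\,\big|\,\cF_\pi\big]\leq K_1^{|\partial\pi|}
 \quad\text{on }\{\mu_\Lambda(a)>0\},\qquad \Delta_\pi:=Y_\Lambda-\sum_{B\in\pi}Y_B.
\end{equation}
By Lemma~\ref{lem:cut} and rule (b), $W$ is almost additive. By the Cauchy--Schwarz inequality, a pair of almost additive families is almost additive. Set
\[
 P_\Lambda(\gamma):=\log\sum_a\Exp{\gamma\cdot Y_\Lambda(a)}\mu_\Lambda(a).
\]

\begin{proposition}\label{prop:abstract}
Let $Y$ be almost additive. There is a deterministic convex Lipschitz function $P$ such that, along any given exhausting sequence, $P_{\Lambda_N}(\gamma)/|\Lambda_N|\to P(\gamma)$ in $L^1$ for each $\gamma$, and almost surely for all $\gamma$. Almost surely, the functions $Y_{\Lambda_N}/|\Lambda_N|$ are bounded uniformly in $N$ and satisfy the large deviation principle under $\mu_{\Lambda_N}$, with rate function $P^*(y)=\sup_\gamma(\gamma\cdot y-P(\gamma))$.
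\end{proposition}

\begin{proof}
\emph{A priori bounds.} For the partition into points, summing~\eqref{eq:aa} over $a$ gives
\[
 \ee\,\Exp{\kappa_1\max|\Delta_\pi|}\leq(|\cA|K_1^d)^{|\Lambda|}.
\]
Hence $\ee\max|Y_\Lambda|\leq C|\Lambda|$. By the Borel--Cantelli lemma and the ergodic theorem, $\max|Y_{\Lambda_N}|/|\Lambda_N|$ is almost surely bounded. Note that $|\nabla P_\Lambda|\leq\max|Y_\Lambda|$.

\emph{Existence of the limit.} Fix $\gamma\neq0$ and let $u=\kappa_1/|\gamma|$. Given $\pi$, let $\langle\,\cdot\,\rangle$ be the average for the probability measure proportional to $\Exp{\gamma\cdot\sum_BY_B}\mu_\Lambda$. This measure is $\cF_\pi$-measurable. Since $\mu_\Lambda$ is a product,
\[
 P_\Lambda-\sum_{B\in\pi}P_B=\log\langle\Exp{\gamma\cdot\Delta_\pi}\rangle\geq-|\gamma|\,\langle|\Delta_\pi|\rangle .
\]
A second use of Jensen's inequality, together with~\eqref{eq:aa}, gives
\begin{equation}\label{eq:super}
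 \ee\exp\Big[u\Big(\sum_{B\in\pi}P_B-P_\Lambda\Big)\Big]\leq\ee\langle\Exp{\kappa_1|\Delta_\pi|}\rangle\leq K_1^{|\partial\pi|}.
\end{equation}
Define
\[
 c(B):=\frac1u\log\big(2^{d+1}|B|^2K_1^{|\partial B|}\big),\qquad
 Q_\Lambda:=\max_\pi\sum_{B\in\pi}(P_B-c(B)),
\]
where the maximum is over all partitions of $\Lambda$ into boxes. Then $Q$ is covariant, integrable and exactly superadditive, and $Q_\Lambda\geq P_\Lambda-c(\Lambda)$.

List the boxes of a partition in the lexicographic order of their lowest corners. The list of their shapes determines the partition, because the first point not yet covered is always the lowest corner of the next box. The sum of $|B|^{-2}$ over all shapes is $(\sum_nn^{-2})^d\leq2^d$. Summing~\eqref{eq:super} over $\pi$, we get
\[
 \ee\,\Exp{u(Q_\Lambda-P_\Lambda)}\leq\sum_\pi\prod_{B\in\pi}\frac1{2^{d+1}|B|^2}\leq\sum_{r\geq1}2^{-r}=1 .
\]
It follows that $\ee Q_\Lambda\leq\ee P_\Lambda\leq C|\Lambda|$. Since $c(\Lambda_N)=o(|\Lambda_N|)$, it also follows that $(Q_{\Lambda_N}-P_{\Lambda_N})/|\Lambda_N|\to0$ almost surely and in $L^1$. Lemma~\ref{lem:AK} now gives the limit $P(\gamma)$. Convexity yields almost sure convergence for all $\gamma$ at once, and the a priori bounds show that $P$ is Lipschitz. The large deviation upper bound follows from the G\"artner--Ellis theorem~\cite[\S2.3]{DeZe}.

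\emph{Independent blocks.} Let $C_\ell=[0,\ell)^d$ and let $\mathcal I_\ell$ be the $\sigma$-algebra of events invariant under $\ell\zz^d$. By ergodicity, a non-null event in $\mathcal I_\ell$ has probability at least $\ell^{-d}$, so $\mathcal I_\ell$ consists of finitely many atoms, up to null sets. By dominated convergence, the random convex function
\[
 P^{(\ell)}(\gamma):=\ell^{-d}\,\ee[P_{C_\ell}(\gamma)\mid\mathcal I_\ell]
\]
is differentiable. It tends to $P(\gamma)$ in $L^1$ as $\ell\to\infty$. From now on we restrict $\ell$ to a subsequence along which, almost surely, $P^{(\ell)}\to P$ locally uniformly.

Let $\pi_N$ be the partition of $\Lambda_N$ into the cubes $C_\ell+x$, $x\in\ell\zz^d$, that it contains, and the remaining points. Then $|\partial\pi_N|\leq(d/\ell+o(1))|\Lambda_N|$. Under $\mu_{\Lambda_N}$, the terms of $Y_N':=\sum_{B\in\pi_N}Y_B$ are independent. The leftover points contribute $o(|\Lambda_N|)$ uniformly in $a$, by the ergodic theorem applied on $\Lambda_N$ and on the union of the cubes. By the ergodic theorem for $\ell\zz^d$, the cumulant-generating function of $Y_N'$, divided by $|\Lambda_N|$, converges almost surely to $P^{(\ell)}$. The G\"artner--Ellis theorem gives, for all open balls $O$,
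\begin{equation}\label{eq:block-lb}
 \liminf_{N\to\infty}\frac1{|\Lambda_N|}\log\mu_{\Lambda_N}(E_N)\geq-\inf_O(P^{(\ell)})^*,
 \qquad E_N:=\{Y'_N/|\Lambda_N|\in O\}.
\end{equation}

\emph{Gluing.} Take $O$ with rational center and radius, and a rational $\epsilon>0$. The set $E_N$ is $\cF_{\pi_N}$-measurable. Thus, by~\eqref{eq:aa},
\[
 \ee\,\mu_{\Lambda_N}\big(|\Delta_{\pi_N}|\geq\epsilon|\Lambda_N|\ \big|\ E_N\big)\leq\Exp{-\kappa_1\epsilon|\Lambda_N|}K_1^{|\partial\pi_N|},
\]
where the conditional probability is set to $0$ if $E_N$ is null. For large $\ell$ the right-hand side is summable in $N$, so the conditional probability tends to $0$ almost surely. Hence~\eqref{eq:block-lb} remains true with $E_N$ replaced by the event that $Y_{\Lambda_N}/|\Lambda_N|$ is within distance $\epsilon$ of $O$.

It remains to let $\ell\to\infty$. Let $y\in O$ with $P^*(y)<\infty$, and let $r>0$ be such that $O$ contains the closed ball of radius $r$ about $y$. By the minimax theorem,
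\[
 \inf_O(P^{(\ell)})^*\leq\min_{|y'-y|\leq r}(P^{(\ell)})^*(y')=\sup_\gamma\big(\gamma\cdot y-r|\gamma|-P^{(\ell)}(\gamma)\big).
\]
The concave functions on the right converge locally uniformly to a function bounded above by $P^*(y)-r|\gamma|$. Since this bound tends to $-\infty$, their suprema converge to a number at most $P^*(y)$. Every neighborhood of $y$ contains the $\epsilon$-neighborhood of some such $O$, so the lower bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ldp}}

By (A2), the family $Y=(\Sigma,W)$ is almost additive. We have $p_\Lambda=\Exp{W_\Lambda}\mu_\Lambda$, and $Y_{\Lambda_N}/|\Lambda_N|$ stays in a compact set. Proposition~\ref{prop:abstract} therefore implies that, under $p_{\Lambda_N}$, this vector satisfies the large deviation principle with rate function $P^*(s,w)-w$. By contraction, so does $\Sigma_{\Lambda_N}/|\Lambda_N|$, with the convex good rate function $\inf_w(P^*(s,w)-w)$. By Varadhan's lemma and convex duality~\cite[\S4.5]{DeZe}, this function is $I$, with $\lambda(\alpha):=P(-\alpha,1)$.

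For general boundary conditions, we use Lemma~\ref{lem:cut} and rule (a). The inequality $p_{\Lambda,\bc}\leq\Exp{C|\partial\Lambda|}p_\Lambda$ transfers the upper bound. For a rational ball $O$ and $E=\{\Sigma_\Lambda/|\Lambda|\in O\}$,
\[
 \pp\big\{p_{\Lambda,\bc}(E)<\Exp{-\epsilon|\Lambda|}p_\Lambda(E)\big\}\leq\Exp{-\kappa\epsilon|\Lambda|+C|\partial\Lambda|},
\]
and the Borel--Cantelli lemma transfers the lower bound.

The same lemma gives $\ee|\log M_{\Lambda,\bc}-\log M_\Lambda|\leq C|\partial\Lambda|$, where $M_\Lambda$ refers to the free boundary condition and $C$ does not depend on $\alpha$. If $N\Lambda$ is the box tiled by $N^d$ translates of $\Lambda$, rule (b) gives
\[
 |\ee\log M_{N\Lambda}-N^d\,\ee\log M_\Lambda|\leq CN^d|\partial\Lambda| .
\]
Dividing by $N^d$ and letting $N\to\infty$ proves~\eqref{eq:finite-size}.\qed

\subsection{Regularity of the limit}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
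\emph{The averaged free energy.} For a family $X=(X_x)_{x\in\Lambda}$ of positive definite $r\times r$ matrices, place at each $x$ the map~\eqref{eq:coupling} with $X_x$ instead of $\Xi$. Let $Z_\Lambda(X)$ be the final trace with the free boundary condition, and let $\Phi_\Lambda(X):=\ee\log Z_\Lambda(X)$. With $X^\alpha:=(\Xi(\alpha,\eta_x))_x$, independence gives
\[
 \lambda_\Lambda(\alpha):=|\Lambda|^{-1}\ee\log M_\Lambda(\alpha)=|\Lambda|^{-1}\ee\,\Phi_\Lambda(X^\alpha).
\]
The function $Z_\Lambda$ equals $1$ when all $X_x=\one$, and in each variable it has the form $\tr[RX_x]$ with $R\geq0$. This has two consequences. First, $\Phi_\Lambda$ is $1$-Lipschitz in each variable for the metric
\[
 \delta(X,X'):=\min\{c\geq0:\Exp{-c}X\leq X'\leq\Exp cX\}.
\]
Second, $\Phi_\Lambda$ is smooth, and its first and second derivatives in $X_x$ in a direction $H$ are bounded by $\|X_x^{-1/2}HX_x^{-1/2}\|$ and by its square. The integrability conditions in the Coupling Assumption give $\ee\,\delta(X_0^\alpha,X_0^{\alpha_0})=O(|\alpha-\alpha_0|)$, and justify the uses of dominated convergence below.

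Let $B\subseteq\Lambda$ be a box. Cutting the wires between $B$ and $\Lambda\setminus B$ turns $Z_\Lambda$ into $Z_B$ times a positive factor that does not involve $(X_x)_{x\in B}$. By Lemma~\ref{lem:cut}, if $X$ and $X'$ agree outside $B$, then
\begin{equation}\label{eq:surface}
 \big|\Phi_\Lambda(X)-\Phi_\Lambda(X')-\Phi_B(X)+\Phi_B(X')\big|\leq C|\partial B|,
\end{equation}
with $C$ independent of $X$ and $X'$.

\emph{Two limiting phases.} For a finite set $B\subset\zz^d$ and matrices $X=(X_x)_{x\in B}$, let
\[
 \Psi_B^{\Lambda,\alpha}(X):=\frac1{|\Lambda|}\sum_{x:\,B+x\subseteq\Lambda}\ee\big[\Phi_\Lambda(X^\alpha\text{ with $X$ substituted on }B+x)-\Phi_\Lambda(X^\alpha)\big].
\]
Since the $\eta_x$ are i.i.d.,
\begin{equation}\label{eq:derivative}
 \lambda_\Lambda'(\alpha)=\ee\big[\nabla\Psi_{\{0\}}^{\Lambda,\alpha}(X_0^\alpha)\cdot\partial_\alpha\Xi(\alpha,\eta_0)\big].
\end{equation}
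Choose points $\alpha_n^+\downarrow\alpha_0$ and $\alpha_n^-\uparrow\alpha_0$ at which $\lambda$ is differentiable. By convexity, there are cubes $\Lambda_n$ of diverging size with $\lambda'_{\Lambda_n}(\alpha_n^\pm)\to\lambda'(\alpha_0^\pm)$. By the Arzel\`a--Ascoli theorem, we may assume that $\Psi_B^{\Lambda_n,\alpha_n^\pm}$ converges locally uniformly to some $\Psi_B^\pm$ for every $B$, and that the gradients also converge locally uniformly for $B=\{0\}$. Then~\eqref{eq:derivative} gives
\begin{equation}\label{eq:jump}
 \lambda'(\alpha_0^+)-\lambda'(\alpha_0^-)=\ee\big[\nabla(\Psi^+_{\{0\}}-\Psi^-_{\{0\}})(X_0^{\alpha_0})\cdot\partial_\alpha\Xi(\alpha_0,\eta_0)\big].
\end{equation}

\emph{Their difference vanishes.} Let $G_B:=(\Psi_B^+-\Psi_B^-)((X_x^{\alpha_0})_{x\in B})$ and $G_\emptyset:=0$. This is a covariant family, and $G_B$ is a function of $(\eta_x)_{x\in B}$. Let $B'\subset B$. Averaging the variables in $B\setminus B'$ against the law of $X^\alpha$ turns each term of $\Psi_B^{\Lambda,\alpha}$ into the corresponding term of $\Psi_{B'}^{\Lambda,\alpha}$, or into $0$ if $B'$ is empty. For nonempty $B'$, the two ranges of summation differ by $o(|\Lambda|)$ terms. Using the law of $X^{\alpha_0}$ instead costs $O(|\alpha-\alpha_0|)$. In the limit,
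\[
 \ee[G_B\mid(\eta_x)_{x\in B'}]=G_{B'} .
\]
If $B$ is a box,~\eqref{eq:surface} shows that $\Psi_B^+(X)$ and $\Psi_B^-(X)$ are both within $C|\partial B|$ of $\Phi_B(X)-\ee\,\Phi_B(X^{\alpha_0})$. Hence $|G_{C_\ell}|\leq C\ell^{d-1}\leq C\ell^{d/2}$. This is the only place where $D\leq1$ is used. By Lemma~\ref{lem:AW}, $G_{\{0\}}=0$ almost surely.

Thus the $C^1$ function $\eta\mapsto(\Psi^+_{\{0\}}-\Psi^-_{\{0\}})(\Xi(\alpha_0,\eta))$ vanishes at $\eta_0$ almost surely. Its zeros with nonzero differential form a hypersurface, which has measure zero. So its differential also vanishes at $\eta_0$ almost surely. In other words, the gradient in~\eqref{eq:jump} is orthogonal to the range of $\partial_\eta\Xi(\alpha_0,\eta_0)$. This range contains $\partial_\alpha\Xi(\alpha_0,\eta_0)$, so~\eqref{eq:jump} is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:origin}]
Replacing $f$ with $-f$ if necessary, it suffices to treat $s_+$. Let $\alpha<0$. Jensen's inequality and the pointwise bound in Lemma~\ref{lem:cut} give
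\[
 |\alpha|\sup_\rho\langle\Sigma_{B_n}\rangle_\rho\leq\log M_{B_n}(\alpha)+C|\partial B_n| .
\]
The upper limit in the definition of $s_+$ is therefore at most $\lambda(\alpha)/|\alpha|$, which tends to $-\lambda'(0^-)$ as $\alpha\uparrow0$.

Conversely, fix $B=B_n$. Let $B^\circ$ be the set of points of $B$ from which every backward path of wires stays in $B$ down to time $0$. Then $|B\setminus B^\circ|\leq C|B|/n$. By trace preservation, the law of the outcomes in $B^\circ$ involves only the operations along those paths. The mean of $\Exp{-\alpha\Sigma_{B^\circ}}$ is thus $\tr[\rho H_B(\alpha)]$, where $H_B(\alpha)\geq0$ acts on the initial registers of $B$ and does not depend on the surroundings.

Tile a large box with translates of $B$. Within one time slab, the backward paths of different tiles are disjoint, so the product of the exponentials is represented by the tensor product of the corresponding operators $H$. Given the earlier outcomes, its mean is at most the product of their norms. Taking logarithms, averaging over $\omega$ and letting the box grow, we obtain
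\[
 |B|\,\lambda(\alpha)\leq\ee\log\|H_B(\alpha)\|+|\alpha|\,|B\setminus B^\circ|\,\ee F_0 .
\]
Since $H_B(0)=\one$, the ratio $|\alpha|^{-1}\log\|H_B(\alpha)\|$ tends to $\sup_\rho\langle\Sigma_{B^\circ}\rangle_\rho$ as $\alpha\uparrow0$. It is dominated by $\sum_{x\in B}F_x$. Therefore $-\lambda'(0^-)\leq|B_n|^{-1}\ee\sup_\rho\langle\Sigma_{B_n}\rangle_\rho+C/n$.
\end{proof}

\section{Proofs for Section~\ref{sec:EP}}\label{sec:EP-proofs}

We first show that entropy production is almost additive, although it is not a Birkhoff sum.

\begin{proof}[Proof of Theorem~\ref{thm:EP}]
The relation $\sT\theta^x=\theta^{\sR x}\sT$ makes $\hat p$ covariant. For any set $S$ of wires, the TRI Assumption gives $\sT^{-1}\cF_{\sR S}\subseteq\cF_S$, with equality because $\sT$ and $\sR$ are involutions. Moreover, $\sR S_\pi=S_{\sR\pi}$. We may therefore apply Lemma~\ref{lem:cut} to the partition $\sR\pi$ of $\sR\Lambda$ and compose with $\sT$. For the partition into points, this and (A3) show that $\hat p_\Lambda$ almost surely has the same support as $\mu_\Lambda$. For a general $\pi$, it shows that $\log\hat p$ satisfies~\eqref{eq:aa} and the measurability condition, just as $\log p$ does. By (A3) and the Cauchy--Schwarz inequality, $Y=(\sigma,W)$ is almost additive.

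Set $\mathsf e(\alpha):=P(-\alpha,1)$. Part~i is contained in Proposition~\ref{prop:abstract}. The large deviation principle follows as in the first paragraph of the proof of Theorem~\ref{thm:ldp}. By the definition of $\hat p$, with sums over the supports,
\[
 \sum_ap_\Lambda(a)^{1-\alpha}\hat p_\Lambda(a)^\alpha=\Big(\sum_ap_{\sR\Lambda}(a)^{\alpha}\hat p_{\sR\Lambda}(a)^{1-\alpha}\Big)\circ\sT .
\]
The box $\sR\Lambda$ is a translate of $\Lambda$ and $\sT$ preserves $\pp$. Taking logarithms and using $L^1$ convergence, we find $\mathsf e(\alpha)=\mathsf e(1-\alpha)$, and hence $J(-s)=J(s)+s$.

The sum in Part~iii is the mean of $\Exp{-\max\{\sigma,0\}}$. By Varadhan's lemma and the symmetry, its exponent is $-\inf_s\max\{J(s),J(-s)\}$. By convexity, this equals $-J(0)=\min\mathsf e=\mathsf e(\frac12)$.
\end{proof}

For the two-time framework, we check that the deformed maps fill an open set unless $\alpha\in\{0,1\}$.

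\begin{proof}[Proof of Theorem~\ref{thm:two-time}]
Fix $\alpha\notin\{0,1\}$, and let $n=\dim\cH$ and $w_{\epsilon'\epsilon}=\xi_{\epsilon'}^\alpha\xi_\epsilon^{1-\alpha}$. The deformed map is
\[
 \varphi_U(X)=\sum_{\epsilon,\epsilon'}w_{\epsilon'\epsilon}\,U^{\epsilon'\epsilon}X(U^{\epsilon'\epsilon})^* .
\]
It belongs to the real vector space $\mathcal V$, of dimension $n^4$, of Hermiticity-preserving maps. We claim that $U\mapsto\varphi_U$ has a surjective differential at some point.

Consider first only two levels, and let $\mathcal L$ be a linear functional on $\mathcal V$ such that $\mathcal L(\varphi_U)$ is constant. Taking $U=V\oplus\one$ shows that $\mathcal L$ is constant on unitary conjugations. Every unital channel is a real affine combination of those~\cite{MW09}. Perturbing the completely depolarizing channel, we see that $\mathcal L$ vanishes on all $\phi\in\mathcal V$ with $\phi(\one)=\phi^*(\one)=0$. Thus $\mathcal L(\phi)=\tr[H\phi^*(\one)]+\tr[H'\phi(\one)]$ for some Hermitian $H$ and $H'$.

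Given unit vectors $u,v,u',v'\in\cH$, there is a unitary with $U^{21}=|u\rangle\langle v|$ and $U^{12}=|u'\rangle\langle v'|$. Comparing it with $U=\one$ gives
\begin{multline*}
 (w_{21}-w_{11})\langle v,Hv\rangle+(w_{12}-w_{22})\langle v',Hv'\rangle\\
 +(w_{12}-w_{11})\langle u',H'u'\rangle+(w_{21}-w_{22})\langle u,H'u\rangle=0 .
\end{multline*}
We have $w_{21}\neq w_{11}$ because $\alpha\neq0$, and $w_{12}\neq w_{11}$ because $\alpha\neq1$. So $H$ and $H'$ are scalars. Their sum is zero, because
\[
 w_{11}+w_{22}-w_{12}-w_{21}=(\xi_1^\alpha-\xi_2^\alpha)(\xi_1^{1-\alpha}-\xi_2^{1-\alpha})\neq0 .
\]
As $\tr\phi^*(\one)=\tr\phi(\one)$, we get $\mathcal L=0$. Since the unitary group is connected, the tangent vectors of the two-level family are not all contained in a proper subspace of $\mathcal V$.

Now let $U$ be block diagonal, with $n^4$ blocks acting on disjoint pairs of levels and the identity elsewhere. Then $\varphi_U$ is a constant plus a sum of $n^4$ two-level families with separate parameters. Choosing the blocks one after another, we obtain $n^4$ linearly independent tangent vectors. This proves the claim. By real analyticity, the differential is surjective for almost every $U$.

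In~\eqref{eq:coupling}, take $\eta_x=U_x$ and let the $A_{x,i}$ be the $n^2$ matrix units divided by $\sqrt n$. Then $\Xi$ is a multiple of the Choi matrix of $\varphi_U$. Its image has nonempty interior, so $\det\Xi$ is a nonzero real-analytic function of $U$, and $\log\det\Xi$ is Haar-integrable. The set $\{\det\Xi>0\}$ is open, has full measure and does not depend on $\alpha$; we take it as the manifold. Since $\Xi$ is bounded and $\pm\partial_\alpha\Xi\leq\max|f|\,\Xi$, the integrability conditions hold. The Coupling Assumption is satisfied and Theorem~\ref{thm:rounding} applies.
\end{proof}

\appendix
\section{Abstract results on random fields}\label{app}

The two statements below are known. We record them in the form in which they are used.

\subsection{The superadditive ergodic theorem}

\begin{lemma}[Akcoglu--Krengel]\label{lem:AK}
Let $(Q_\Lambda)$ be a covariant family of integrable random variables, indexed by boxes, such that $Q_\Lambda\geq\sum_{B\in\pi}Q_B$ for every partition $\pi$ of $\Lambda$ into boxes. Suppose that $\bar Q:=\sup_B\ee Q_B/|B|$ is finite. Then, along any exhausting sequence, $Q_{\Lambda_N}/|\Lambda_N|\to\bar Q$ almost surely and in $L^1$.
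\end{lemma}

\begin{proof}
Almost sure existence of the limit is the theorem of~\cite{AK81}, since increasing sequences of boxes are regular in the sense of that paper; see also~\cite[\S6.2]{Kr85}. To identify the limit, subtract $\sum_{x\in\Lambda}Q_{\{x\}}$, so that $Q\geq0$. Averaging over the $|B|$ periodic tilings by a box $B$ gives $Q_\Lambda\geq|B|^{-1}\sum_{x:B+x\subseteq\Lambda}Q_{B+x}$. By the ergodic theorem, the limit is at least $\bar Q$. Fatou's lemma gives equality and convergence of the means, and Scheff\'e's lemma gives convergence in $L^1$.
\end{proof}

\subsection{Consistent families with small fluctuations}

The next lemma is a form of the fluctuation bound of Aizenman and Wehr~\cite{AW90}. We give a short proof based on the Hoeffding decomposition.

\begin{lemma}\label{lem:AW}
Let $(\eta_x)_{x\in\zz^d}$ be i.i.d. Let $(G_B)$ be a covariant family indexed by finite sets, where $G_B$ is an integrable function of $(\eta_x)_{x\in B}$, $G_\emptyset=0$, and $\ee[G_B\mid(\eta_x)_{x\in B'}]=G_{B'}$ for $B'\subset B$. If $|G_{C_\ell}|\leq C\ell^{d/2}$ almost surely for all $\ell$, then $G_{\{0\}}=0$ almost surely.
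\end{lemma}

\begin{proof}
Each $G_B$ is bounded, by consistency. The variables $g_S:=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}G_{S'}$ have mean zero in each $\eta_x$ with $x\in S$. They are therefore orthogonal, and $G_B=\sum_{S\subseteq B}g_S$. With $V=\ell^d$, we have $\sum_{S\subseteq C_\ell}\ee g_S^2\leq C^2V$. Letting $\ell\to\infty$, the sum of $\ee g_S^2$ over translation classes of sets $S$ is finite. Let $\epsilon_R$ be the part of this sum coming from sets of diameter larger than $R$, so that $\epsilon_R\to0$ as $R\to\infty$.

Let $v=\ee G_{\{0\}}^2$, fix $h>0$, and set $\Pi:=\prod_{x\in C_\ell}(1+hV^{-1/2}G_{\{x\}})$. For large $\ell$ this is a probability density, so $\ee[G_{C_\ell}\Pi]\leq C\sqrt V$. Moreover, $\ee\Pi^2\leq\Exp{h^2v}$ and
\[
 \ee[g_S\Pi]=(hV^{-1/2})^{|S|}\,\ee\Big[g_S\prod_{x\in S}G_{\{x\}}\Big].
\]
Sum over $S\subseteq C_\ell$. Singletons contribute $hv\sqrt V$. There are $O(V)$ other sets of diameter at most $R$, each contributing $O(1/V)$. By the Cauchy--Schwarz inequality, the remaining sets contribute at most $(\epsilon_RV\Exp{h^2v})^{1/2}$ in absolute value. Dividing by $\sqrt V$, and letting $\ell\to\infty$ and then $R\to\infty$, we get $hv\leq C$. Since $h$ is arbitrary, $v=0$.
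\end{proof}

\end{document}
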